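# From Noisy to Noiseless Functional Data in High Dimensions: Minimax Phase Transitions for Covariance Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A twice differentiable covariance function is usually estimated at a nonparametric rate unless each of the $n$ curves is observed at about $n^{1/4}$ points. We show that this threshold is caused by measurement error rather than by sparse sampling. For $p$ functional variables, observed at $T\ge2$ random times with unknown density and with error variance at most $\sigma^2\le1$, we determine the minimax rate of the elementwise maximum error in operator norm as a function of $n,p,T$ and $\sigma$. For fixed $p$, the root-$n$ rate is attainable, in operator or Hilbert–Schmidt norm, if and only if $T\gtrsim(\log n)^{1/2}+\sigma^{1/2}n^{1/8}+\sigma^2n^{1/4}$. When $\sigma\le n^{-1/4}$, four points per curve give the Hilbert–Schmidt rate $n^{-1/2}\log n$ in place of the classical $n^{-1/3}$, and three give $(\log n/n)^{1/2}$ in operator norm. Both logarithms and both counts are sharp. In a high-dimensional factor model the same gains occur with errors of constant variance, and three points per curve give the rate $(\log p/n)^{1/2}$ in operator norm.

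## 1. Introduction

Most procedures for functional data begin with an estimate of the covariance function. When each of $n$ curves is seen at $T$ random times, the standard estimator pools products of observations across subjects and smooths them (Yao et al., 2005; Li and Hsing, 2010). For a twice differentiable covariance, it converges at rate $n^{-1/3}$ when $T$ is bounded and reaches $n^{-1/2}$ once $T\gtrsim n^{1/4}$ (Zhang and Wang, 2016). This transition underlies the usual division of functional data into sparse and dense.

Guo et al. (2025) carried the analysis over to $p$ functional variables. They bounded the largest error among the $p^2$ local linear covariance estimators by $(\log p/n)^{1/3}$ for bounded $T$, and by $(\log p/n)^{1/2}$ when $T\gtrsim(n/\log p)^{1/4}$. See also Petersen (2024). For a single variable, minimax results are available for the mean (Cai and Yuan, 2011), for eigenfunctions (Hall et al., 2006), and for the covariance under various smoothness conditions and designs (Cai and Yuan, 2010; Berger and Holzmann, 2024; Gupta and Sriperumbudur, 2026). Most recently, Yan and Yao (2026) treated bivariate approximation classes and eigenfunctions of diverging index.

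Discrete observation causes two losses: most of each curve is unseen, and the part that is seen is noisy. The results above do not separate them. The minimax bounds treat the error variance as a constant, and the variance of a pooled smoother keeps its order when the errors vanish. Two questions therefore remain.

- Which of the two losses produces the phase transition, and where is the transition at a given noise level?
- Can a bounded number of points per curve ever be nearly as informative about the covariance as the whole curve?

We answer both under the smoothness conditions of Guo et al. (2025). Our contributions are as follows.

- First, we find the minimax rate in operator norm at every noise level $\sigma\in[0,1]$, with no logarithmic gap. The noise enters only through
$$\tau=\sigma^2/T+\sigma/T^2 .$$
For fixed $p$, this also locates the phase transition in Hilbert–Schmidt norm. It falls from $n^{1/4}$ to $(\log n)^{1/2}$ as the noise decreases. See Theorems 1 and 2 and Remark 2.

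- Second, we show that under low noise the decisive changes occur at three and four points per curve. For fixed $p$, bounded $T$ and $\sigma\le n^{-1/4}$, Theorems 1–3 give the following minimax rates.

| | $T=2$ | $T=3$ | $T\ge4$ |
|---|---|---|---|
| Operator norm | $n^{-2/5}$ | $(\log n/n)^{1/2}$ | $(\log n/n)^{1/2}$ |
| Hilbert–Schmidt norm | no faster than $n^{-2/5}$ | $n^{-5/12}$ | $n^{-1/2}\log n$ |

- Third, we show that high dimension can itself create low noise. Under a factor structure with common observation times, joint estimation replaces $\sigma^2$ by $\sigma^2/p$. Sparse and noisy data then attain the rate previously associated with ultra-dense data. See Theorem 5.

The estimators rest on the fact that two random points give an unbiased reconstruction of a Lipschitz curve, whose variance grows only logarithmically with the resolution. The construction is related to multilevel Monte Carlo for parametric integration (Heinrich and Sindambiwe, 1999), although here the sampling points cannot be chosen. Close pairs of random design points have been used for variance estimation (Shen et al., 2020), and within-subject correlation has been used to improve the constants of kernel smoothers (Wang, 2003). Our averaging step follows Catoni (2012) and Lugosi and Mendelson (2019). The passage from operator to Hilbert–Schmidt norm in Theorem 3 is familiar from low-rank estimation (Koltchinskii et al., 2011). The lower bounds use an interpolation argument in the spirit of local nondeterminism (Pitt, 1978).

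**Outline of the paper.** Section 2 constructs the estimators. Section 3 states the minimax rates and discusses the phase transitions. Section 4 gives two applications. The proofs are in the appendix.

**Notation.** Let $[q]=\{1,\dots,q\}$ and $\ell_p=\log(ep)$. The norm and inner product of $L_2[0,1]$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$. We identify a kernel with its integral operator, whose operator norm, Hilbert–Schmidt norm and adjoint are written $\|\cdot\|_{\rm op}$, $\|\cdot\|_{\mathcal S}$ and $(\cdot)^*$. We put $(g\otimes h)(u,v)=g(u)h(v)$. Constants in $\lesssim$ and $\asymp$ never depend on $n,p,T$ or $\sigma$.

## 2. Methodology

Let $\mathbf X_i=(X_{i1},\dots,X_{ip})^{\rm T}$, $i\in[n]$, be random functions on $[0,1]$ with means $\mu_j$ and covariances $\Sigma_{jk}(u,v)={\rm cov}\{X_{ij}(u),X_{ik}(v)\}$. Put $M_{jk}=\Sigma_{jk}+\mu_j\otimes\mu_k$. We observe $U_{ijt}$ and
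$$Y_{ijt}=X_{ij}(U_{ijt})+\varepsilon_{ijt},\qquad i\in[n],\ j\in[p],\ t\in[T].\tag{1}$$
The times have an unknown density $f$, and the errors have variance at most $\sigma^2$.

We first correct for $f$. Take the $N=\lfloor n/2\rfloor T$ times of the first variable in the first $\lfloor n/2\rfloor$ subjects as a pilot sample. Divide $[0,1]$ into bins of length $\eta=1/\lceil n^{3/4}\rceil$. On a bin $c$ containing $N_c$ pilot points, set $\omega=\eta(N+1)/(N_c+1)$. All remaining steps use the other $n'=\lceil n/2\rceil$ subjects.

Let $\Pi_a$ be the orthogonal projection onto functions that are linear on each dyadic cell of length $2^{-a}$, and let $Q_a=\Pi_{a+1}-\Pi_a$. Both have rank $2^{a+1}$. Let $\rho_a$ be the smallest power of two that is at least $2^{-a}\vee\sigma$. Define $\kappa_a(u,v)=\rho_a^{-1}$ if $u$ and $v$ lie in the same dyadic cell of length $\rho_a$, and $\kappa_a(u,v)=0$ otherwise. For $\mathcal A\subset[T]$ of size $m$, and with the subscripts $i,j$ suppressed, define
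$$S_a^{\mathcal A}=\frac1m\sum_{t\in\mathcal A}\omega(U_t)Y_t\,\Pi_a(\cdot,U_t),$$
$$W_a^{\mathcal A}=\frac1{m(m-1)}\sum_{t\ne s\in\mathcal A}\omega(U_t)\omega(U_s)\,\kappa_a(U_t,U_s)(Y_t-Y_s)\,Q_a(\cdot,U_t).\tag{2}$$
If $\omega=1/f$, their conditional means given the curve are $\Pi_aX$ and $Q_aX$. The subtracted value $Y_s$ causes no bias, because $Q_a$ annihilates functions that are constant on cells of length $\rho_a$. It does, however, remove most of the variance.

Fix integers $0\le a_0\le J$. We use the blocks $a=a_0-1,\dots,J-1$. For $a\ge a_0$, put
$$P_a=Q_a,\qquad w_a=4^{-a}+\rho_a/T^2+\rho_a^2/T.$$
For the base block $a=a_0-1$, put instead $P_a=\Pi_{a_0}$, $W_a^{\mathcal A}=S_{a_0}^{\mathcal A}$ and $\rho_a=w_a=1$. Thus $\sum_{b\le a}P_b=\Pi_{a+1}$.

We average over subjects robustly. Let $Z_1,\dots,Z_{n'}$ take values in one of two kinds of space.

- In a Euclidean space of dimension $d$, let $\mathcal G$ be a $1/2$-net of the unit sphere.
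- For operators between spaces of dimension at most $d$, with the operator norm, let $\mathcal G$ consist of all $g\otimes g'$ with $g,g'$ in $1/4$-nets of the unit spheres.

In both cases we can take $|\mathcal G|\le81^d$, and $\|z\|\le2\max_{g\in\mathcal G}|\langle z,g\rangle|$ (Vershynin, 2018, Chapter 4). Let $\chi(x)=(-1)\vee(x\wedge1)$. Given a scale $w$, put $\lambda=\{(d+\ell_p)/(n'w)\}^{1/2}$ and define the robust mean
$$\widehat z\in\arg\min_z\max_{g\in\mathcal G}\Big|\frac1{n'\lambda}\sum_i\chi(\lambda\langle Z_i,g\rangle)-\langle z,g\rangle\Big|.\tag{3}$$

Split $[T]$ into sets $\mathcal A$ and $\mathcal B$ of sizes $\lceil T/2\rceil$ and $\lfloor T/2\rfloor$. The estimators are as follows.

1. *Mean, $T\ge2$.* Let $\widehat\mu_j$ be the sum over $a$ of the robust means of $W^{[T]}_{ij,a}$, with scales $w_a$.

2. *Operator norm, $T\ge3$.* Estimate $N_{jk,a}=P_aM_{jk}\Pi_{a+1}$ by the operator-norm robust mean of $W^{\mathcal A}_{ij,a}\otimes S^{\mathcal B}_{ik,a+1}$, with scale $w_a$. Obtain $\widehat M_{jk}$ by substitution in the identity
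$$\Pi_JM_{jk}\Pi_J=\sum_aN_{jk,a}+\sum_{a\ge a_0}(N_{kj,a}\Pi_a)^*.\tag{4}$$

3. *Hilbert–Schmidt norm, $T\ge4$.* Let $\widehat M_{jk}$ be the sum over $a,b$ of the Euclidean robust means of $W^{\mathcal A}_{ij,a}\otimes W^{\mathcal B}_{ik,b}$, with scales $w_aw_b$.

In cases 1 and 2, $J$ and then $a_0\le J$ are the largest integers with $2^J\le n^{1/4}\wedge(n/\tau)^{1/5}$ and $2^{a_0}\le\ell_p$. In case 3, the conditions are $2^J\le n^{1/4}\wedge(n/\tau^2)^{1/6}$ and $4^{a_0}\le\ell_p$.

Finally, set $\widehat\Sigma_{jk}=\widehat M_{jk}-\widehat\mu_j\otimes\widehat\mu_k$. With $L$ as in Assumption 2 below, we reset $\widehat\mu_j$ to zero if its norm exceeds $2L$, and $\widehat\Sigma_{jk}$ to zero if its norm exceeds $2L^2$. This makes the loss bounded and never increases it.

**Remark 1.** The estimators use $\sigma$ and $L$, but not $f$. The robust mean (3) is a theoretical device for handling large $p$ and the operator norm under weak moment conditions, and it is not computationally efficient. For bounded $p$, ordinary averages give the same bounds in cases 1 and 3, by Lemma 7.

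## 3. Theory

Fix constants $L>0$ and $0<m_f\le1\le M_f$. We impose the following conditions.

**Assumption 1.** Subjects are i.i.d. Within a subject, the arrays $\{(U_{ijt},\varepsilon_{ijt})\}_{j\in[p]}$ are i.i.d. over $t$. Curves, times and errors are mutually independent. Each $U_{ijt}$ has density $f$, with $m_f\le f\le M_f$. Each error has mean zero and variance at most $\sigma^2$, where $0\le\sigma\le1$.

**Assumption 2.** The curves are continuous, with $\mathbb EX_{ij}(u)^4\le L^4$ and $\mathbb E\{X_{ij}(u)-X_{ij}(v)\}^4\le L^4|u-v|^4$ for all $j,u,v$.

**Assumption 3.** Each $\mu_j$ and $\Sigma_{jk}$ is twice continuously differentiable, with all second derivatives bounded by $L$.

Assumption 1 allows arbitrary dependence across $j$, so the times may be common to all variables or drawn separately. Assumption 3 is the standard smoothness condition, as used by Guo et al. (2025). It already implies that the curves are Lipschitz in mean square, since
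$${\rm var}\{X_{ij}(u)-X_{ij}(v)\}=\int_u^v\!\!\int_u^v\partial_1\partial_2\Sigma_{jj}.$$
For Gaussian curves with bounded means and variances, Assumption 2 therefore follows from Assumption 3, with a larger $L$.

Define the minimax risk
$$\mathcal R_{\rm op}=\inf_{\widehat\Sigma}\ \sup\ \mathbb E\max_{j,k\in[p]}\|\widehat\Sigma_{jk}-\Sigma_{jk}\|_{\rm op}^2,$$
where the supremum is over all laws satisfying Assumptions 1–3. Define $\mathcal R_{\mathcal S}$ with $\|\cdot\|_{\mathcal S}$ in place of $\|\cdot\|_{\rm op}$, and $\mathcal R_\mu$ with the loss $\max_j\|\widehat\mu_j-\mu_j\|_2^2$. Throughout, $n\ge4$ and $\log p\le n$. The constants below depend only on $L,m_f,M_f$. All lower bounds hold already for Gaussian data with a uniform design.

**Theorem 1.** *For $T\ge3$ and every $\sigma\in[0,1]$,*
$$\mathcal R_{\rm op}\asymp\frac{\ell_p}n+\frac{\log n}{nT^2}+\Big(\frac\tau n\Big)^{4/5}.$$
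*The risk $\mathcal R_\mu$ has the same order for $T\ge2$.*

**Theorem 2.** *For $T\ge4$ and every $\sigma\in[0,1]$,*
$$\frac{\ell_p}n+\frac{(\log n)^2}{nT^4}+\Big(\frac\tau n\Big)^{4/5}\lesssim\mathcal R_{\mathcal S}\lesssim\frac{\ell_p}n+\frac{(\log n)^2}{nT^4}+\Big(\frac{\tau^2}n\Big)^{2/3}.$$
*In particular, $\mathcal R_{\mathcal S}\asymp\{\ell_p+(\log n)^2/T^4\}/n$ whenever $\tau\lesssim n^{-1/4}$.*

Neither restriction on $T$ can be relaxed.

**Theorem 3.** *(i) If $T=2$, then $\mathcal R_{\rm op}\asymp\ell_p/n+n^{-4/5}$ for every $\sigma\in[0,1]$.*

*(ii) If $T=3$ and $\sigma\le n^{-1/4}$, then $\mathcal R_{\mathcal S}\asymp\ell_p/n+n^{-5/6}$.*

The three terms in Theorem 1 are the costs of having finitely many subjects, of discrete sampling, and of measurement error. The cost of discrete sampling is never more than a logarithmic factor above the parametric rate.

**Remark 2.** For $T\ge3$, Theorem 1 shows that $\mathcal R_{\rm op}\asymp\ell_p/n$ if and only if
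$$T\gtrsim\Big(\frac{\log n}{\ell_p}\Big)^{1/2}+\frac{\sigma^{1/2}n^{1/8}}{\ell_p^{5/8}}+\frac{\sigma^2n^{1/4}}{\ell_p^{5/4}}.$$
For bounded $p$, Theorem 2 gives the same boundary in Hilbert–Schmidt norm. The boundary then has three forms.

1. If $\sigma\ge n^{-1/12}$, it is $\sigma^2n^{1/4}$. This contains the classical threshold at $\sigma\asymp1$.
2. If $n^{-1/4}\log n\le\sigma\le n^{-1/12}$, it is $\sigma^{1/2}n^{1/8}$.
3. If $\sigma\le n^{-1/4}\log n$, it is $(\log n)^{1/2}$.

In high dimensions the boundary can disappear. Let $\sigma\le n^{-1/4}$. Then $T=3$ attains $\ell_p/n$ in operator norm once $\log p\gtrsim\log n$, and $T=4$ attains it in Hilbert–Schmidt norm once $\log p\gtrsim(\log n)^2$.

**Remark 3.** For bounded $p$ and $T\ge4$, the upper bound in Theorem 2 is polynomially faster than the classical rate as soon as $\sigma$ decays polynomially. When $\tau\gg n^{-1/4}$, the two bounds in Theorem 2 can differ, and we do not claim that either is then sharp. We also do not treat the supremum norm.

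## 4. Applications

### 4.1 Functional Principal Component Analysis

Let $(\lambda_{jl},\phi_{jl})$ be the eigenpairs of $\Sigma_{jj}$ in decreasing order, and put $\delta_{jl}=\min_{k\le l}\{\lambda_{jk}-\lambda_{j(k+1)}\}$. Let $(\widehat\lambda_{jl},\widehat\phi_{jl})$ be the eigenpairs of the positive part of $(\widehat\Sigma_{jj}+\widehat\Sigma_{jj}^*)/2$, computed from estimator 2, with $\langle\widehat\phi_{jl},\phi_{jl}\rangle\ge0$.

**Proposition 4.** *Under Assumptions 1–3 with $T\ge3$,*
$$\mathbb E\sup_{j,l}\big\{|\widehat\lambda_{jl}-\lambda_{jl}|+\delta_{jl}\|\widehat\phi_{jl}-\phi_{jl}\|_2\big\}^2\lesssim\frac{\ell_p}n+\frac{\log n}{nT^2}+\Big(\frac\tau n\Big)^{4/5}.$$

For fixed $p$, three accurate measurements per curve thus give each leading eigenfunction with a positive eigengap at rate $(\log n/n)^{1/2}$. With noise of constant variance, the optimal rate is $n^{-2/5}$ (Hall et al., 2006).

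### 4.2 Joint Estimation Under a Factor Structure

Guo et al. (2025, Remark 1) left open the joint estimation of the $\Sigma_{jk}$ under a low-dimensional structure. We treat factor models with common observation times.

**Assumption 4.** (i) The times $U_{ijt}=U_{it}$ do not depend on $j$, and the errors are uncorrelated across $j$.

(ii) $\mathbf X_i(u)=\mathbf B\mathbf F_i(u)+\mathbf e_i(u)$. Here $\mathbf B$ is an unknown $p\times r$ matrix with $r$ fixed and known, $\mathbf B^{\rm T}\mathbf B=p\mathbf I_r$, and its rows $\mathbf b_j^{\rm T}$ have norm at most $L$.

(iii) $\mathbf e_i$ is centred and independent of $\mathbf F_i$, and $\|\mathbb E\,\mathbf e_i(u)\mathbf e_i(v)^{\rm T}\|_{\rm op}\le L$ for all $u,v$.

(iv) With $\bar{\mathbf F}=\int\mathbf F_if$, the eigenvalues of $\boldsymbol\Gamma=\mathbb E\,\bar{\mathbf F}\bar{\mathbf F}^{\rm T}$ are at least $1/L$.

The target is the common covariance $\Sigma^F_{jk}(u,v)=\mathbf b_j^{\rm T}{\rm cov}\{\mathbf F_i(u),\mathbf F_i(v)\}\mathbf b_k$, which equals $\Sigma_{jk}$ when $\mathbf e_i\equiv0$. Put $\iota=0$ in that case and $\iota=1$ otherwise. Let $\tau_p$ be $\tau$ with $\sigma$ replaced by $\sigma/\sqrt p$.

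**Theorem 5.** *Suppose that Assumptions 1–4 hold, $n\to\infty$, $\log p=o(n)$ and $\iota/p\to0$. There are estimators such that*
$$\max_{j,k}\|\widehat\Sigma^F_{jk}-\Sigma^F_{jk}\|_{\rm op}^2=O_P\Big\{\frac{\ell_p}n+\frac{\log n}{nT^2}+\Big(\frac{\tau_p}n\Big)^{4/5}+\frac\iota p\Big\}\quad\text{for }T\ge3,$$
$$\max_{j,k}\|\widehat\Sigma^F_{jk}-\Sigma^F_{jk}\|_{\mathcal S}^2=O_P\Big\{\frac{\ell_p}n+\frac{(\log n)^2}{nT^4}+\Big(\frac{\tau_p^2}n\Big)^{2/3}+\frac\iota p\Big\}\quad\text{for }T\ge4.$$

Take $\sigma=1$ and $p\ge n$; if $\mathbf e_i\equiv0$, then $p\ge n^{1/2}$ suffices. Three points per curve give the operator-norm rate $(\log p/n)^{1/2}$. Four give the Hilbert–Schmidt rate $\{(\log p+\log^2n)/n\}^{1/2}$. The bound of Guo et al. (2025) for componentwise smoothing is $(\log p/n)^{1/3}$.

## Appendix A. Technical Proofs

### A.1 Proof of the Upper Bounds in Theorems 1–3

The proof has four steps. We control the weights, bound second moments, prove a concentration bound, and sum over blocks. We drop the subscripts $i,j$ where possible. We write $\|\xi\|_{(q)}$ for the $L_q$ norm of a random variable, or of the $L_2$ norm of a random function, with the pilot sample held fixed. Comparing $X$ with its cell averages and using Minkowski's inequality gives
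$$\|X-\Pi_aX\|_{(4)}\lesssim2^{-a}.\tag{A.1}$$

#### A.1.1 The Design Weights

Let $\nu$ be the measure with density $\omega f$. Given the curve and the pilot sample, the statistics in (2) have means
$$\bar S_aX=\int\Pi_a(\cdot,u)X(u)\,d\nu(u),\qquad\bar W_aX=\iint Q_a(\cdot,u)\kappa_a(u,v)\{X(u)-X(v)\}\,d\nu(v)\,d\nu(u).$$
For the base block, $\bar W_{a_0-1}=\bar S_{a_0}$.

**Lemma 6.** *There are an event $\mathcal E$ and variables $\gamma_a\ge0$, all determined by the pilot sample, such that $\mathbb P(\mathcal E^c)\lesssim1/n$ and*
$$\mathbb E(\gamma_a^21_{\mathcal E})\lesssim2^a/(nT)+4^a\eta^2.$$
*On $\mathcal E$ we have $\omega\lesssim1$ and $\gamma_a^2\lesssim1/T+4^a\eta^2$. Moreover, on $\mathcal E$ and for every $j$,*
$$\|\bar S_aX-\Pi_aX\|_{(4)}\lesssim\gamma_a,\qquad\|\bar W_aX-P_aX\|_{(4)}\lesssim\beta_a:=\rho_a\gamma_{a+1}.$$

*Proof.* Let $\pi_c=\int_cf\asymp\eta$, and let $\mathcal E$ be the event that $|N_c-N\pi_c|\le N\pi_c/(2\sqrt T)$ for all bins $c$. Since $N\pi_c\gtrsim Tn^{1/4}$, Chernoff's bound gives $\mathbb P(\mathcal E^c)\lesssim1/n$. On $\mathcal E$, we have $\omega\lesssim1$ and $|\nu(c)/\eta-1|\lesssim T^{-1/2}$.

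For binomial $N_c$ and $k\ge1$,
$$\mathbb E\prod_{h=1}^k\frac{N+h}{N_c+h}\le\pi_c^{-k},$$
and for $k=1$ the left side equals $\{1-(1-\pi_c)^{N+1}\}/\pi_c$. Also,
$$\frac1{(x+1)^2}\le\frac1{(x+1)(x+2)}+\frac3{(x+1)(x+2)(x+3)}\qquad(x\ge0).$$
It follows that $|\mathbb E\nu(c)-\eta|\le\eta e^{-N\pi_c}\lesssim\eta^2$ and ${\rm var}\,\nu(c)\lesssim\eta/N$. Each $\nu(c)$ is decreasing in $N_c$, and multinomial counts are negatively associated (Joag-Dev and Proschan, 1983). Hence distinct $\nu(c)$ have nonpositive covariance.

Put $G(u)=\nu[0,u]-u$. On $\mathcal E$, the two bins cut by the ends of an interval contribute $O(\eta)$. So for $u<v$,
$$\mathbb E[\{G(v)-G(u)\}^21_{\mathcal E}]\lesssim\frac{v-u}N+\eta^2,\qquad|G(v)-G(u)|\lesssim\frac{v-u}{\sqrt T}+\eta\quad\text{on }\mathcal E.$$
For a cell $I=[u_0,u_1)$, define
$$D_I=|G(u_1)-G(u_0)|+|I|^{-1}\int_I|G(u)-G(u_0)|\,du.$$
Let $\gamma_a^2=2^a\sum_{|I|=2^{-a}}D_I^2$. The two bounds on $\gamma_a$ follow. Integration by parts shows that, for Lipschitz $F$,
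$$\Big|\int_IF\,d\nu-\int_IF\,du\Big|\le D_I\sup_I\big(|F|+|I|\,|F'|\big).\tag{A.2}$$

Now work on $\mathcal E$. Let $x$ be a deterministic function with $|x|,|x'|\le L$, and put $\delta=2^{-a}$. The range of $\Pi_a$ has an orthonormal basis with two functions $\varphi$ on each cell $I$, satisfying $|\varphi|+\delta|\varphi'|\lesssim\delta^{-1/2}$. By (A.2), the corresponding coefficients of $\bar S_ax-\Pi_ax$ are $O(\delta^{-1/2}D_I)$. The squares of these bounds sum to $O(\gamma_a^2)$.

The range of $Q_a$ has a similar basis. Its elements $\varphi$ are linear on each half $I_1,I_2$ of $I$ and integrate to zero. Let $I'\supset I$ be the cell of length $\rho_a$, and put
$$y(u)=\int\kappa_a(u,v)\{x(u)-x(v)\}\,d\nu(v).$$
Then $|y|+\delta|y'|\lesssim\rho_a$ on $I$, and $\int\varphi y\,du=\{\nu(I')/\rho_a\}\langle\varphi,x\rangle$. Since $|\langle\varphi,x\rangle|\lesssim\delta^{3/2}$, (A.2) gives
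$$|\langle\varphi,\bar W_ax-Q_ax\rangle|\lesssim\rho_a\delta^{-1/2}(D_{I_1}+D_{I_2})+\delta^{3/2}|\nu(I')/\rho_a-1|.$$
The squares of these bounds sum to $O(\rho_a^2\gamma_{a+1}^2)$. For the second term, this uses $\sum_{I'}\rho_a^{-1}\{\nu(I')-\rho_a\}^2\le\gamma_{a+1}^2$, which follows from the Cauchy–Schwarz inequality.

Each coefficient is a linear functional $e(x)$. By duality, $\|e(X)\|_{(4)}$ is the supremum of $e(\mathbb E\,\xi X)$ over $\|\xi\|_{(4/3)}\le1$. By Assumption 2, each $x=\mathbb E\,\xi X$ satisfies $|x|,|x'|\le L$. The coefficient bounds therefore hold for $\|e(X)\|_{(4)}$, and Minkowski's inequality completes the proof. ∎

Put $v_n=\sum_a2^aw_a$ and $\beta^2=\sum_a\beta_a^2$. We always have $2^J\le n^{1/4}$, so $4^J\eta^2\le1/n\le w_a$. Also $\rho_a\le2(2^{-a}+\sigma)$ for $a\ge a_0$. Hence
$$v_n\lesssim2^{a_0}+J/T^2+2^J\tau,\qquad\beta_a^2\lesssim w_a\ \text{ on }\mathcal E,\qquad\mathbb E(\beta^21_{\mathcal E})\lesssim v_n/n.\tag{A.3}$$

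#### A.1.2 Second Moments

**Lemma 7.** *Fix a pilot sample in $\mathcal E$. For $g$ and $K$ in the spaces where the respective statistics take values,*
$$\mathbb E\langle W_a^{\mathcal A},g\rangle^2\lesssim w_a\|g\|_2^2,$$
$$\mathbb E\langle W_{j,a}^{\mathcal A}\otimes S_{k,b}^{\mathcal B},K\rangle^2\lesssim w_a\|K\|_{\mathcal S}^2,\qquad\mathbb E\langle W_{j,a}^{\mathcal A}\otimes W_{k,b}^{\mathcal B},K\rangle^2\lesssim w_aw_b\|K\|_{\mathcal S}^2.$$
*Here $\mathcal A$ and $\mathcal B$ are disjoint, and any index set used for a non-base $W$ has size at least $2\vee(T/3)$.*

*Proof.* We construct a random function $\Xi_a\ge0$, determined by the curve, such that
$$\mathbb E(\langle W_a,g\rangle^2\mid\mathbf X)\le\int g^2\,\Xi_a,\qquad\sup_u\|\Xi_a(u)\|_{(2)}\lesssim w_a.\tag{A.4}$$
For any $S_b$, and hence for the base block, Jensen's inequality gives (A.4) with $\Xi=C(X^2+\sigma^2)$ and scale $1$.

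For $a\ge a_0$, the variable $\langle W_a,g\rangle$ is conditionally a $U$-statistic with kernel
$$H_{ts}=\omega(U_t)\omega(U_s)g(U_t)\kappa_a(U_t,U_s)(Y_t-Y_s).$$
Put $\Delta(u)=\sigma^2+\int\kappa_a(u,v)\{X(u)-X(v)\}^2dv$. Then $\|\Delta(u)\|_{(2)}\lesssim\rho_a^2$. Since $\kappa_a^2=\kappa_a/\rho_a$,
$$\mathbb E(H_{ts}^2\mid\mathbf X)\lesssim\rho_a^{-1}\int g^2\Delta.$$
The two first-order projections of $H_{ts}$ are
$$\omega(U_t)g(U_t)\int\kappa_a(U_t,v)\{Y_t-X(v)\}\,d\nu(v),\qquad\omega(U_s)\int g(u)\kappa_a(u,U_s)\{X(u)-Y_s\}\,d\nu(u).$$
The measures $\kappa_a\,d\nu$ have bounded mass. By the Cauchy–Schwarz inequality, each projection therefore has conditional second moment $O(\int g^2\Delta)$. Hoeffding's variance formula now gives the first part of (A.4) with
$$\Xi_a(u)=C\{T^{-1}+(T^2\rho_a)^{-1}\}\Delta(u)+\|\bar W_aX\|_2^2.$$
The second part follows because $\|\bar W_aX\|_{(4)}^2\lesssim4^{-a}+\beta_a^2\lesssim w_a$, by (A.1), Lemma 6 and (A.3).

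Given $\mathbf X$, statistics built from $\mathcal A$ and $\mathcal B$ are independent. Applying (A.4) to each in turn bounds the conditional second moment of a product by $\iint K(u,v)^2\Xi(u)\Xi'(v)\,du\,dv$. Take expectations and use the Cauchy–Schwarz inequality. ∎

#### A.1.3 Concentration

**Lemma 8.** *Consider $O(p^2)$ robust means (3) with common $d$ and $w$. Suppose that each is computed from i.i.d. variables with $\mathbb E\langle Z,g\rangle^2\lesssim w$ for all $g\in\mathcal G$. Then*
$$\mathbb E\max\|\widehat z-\mathbb EZ\|^2\lesssim w(d+\ell_p)/n,$$
*where the maximum is over the robust means.*

*Proof.* We have $e^{\pm\chi(x)}\le1\pm x+x^2$ for all $x$. By Markov's inequality, the clipped average in (3) is therefore within $C\lambda w+y/(n'\lambda)$ of $\mathbb E\langle Z,g\rangle$ with probability at least $1-2e^{-y}$.

Take $y=C(d+\ell_p)+x$ and apply a union bound. With probability at least $1-2e^{-x}$, all these deviations are at most
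$$C\Big\{\frac w{n(d+\ell_p)}\Big\}^{1/2}(d+\ell_p+x).$$
By the definition of $\widehat z$, the error $\|\widehat z-\mathbb EZ\|$ is at most four times the largest deviation. Integrate over $x$. ∎

#### A.1.4 Summation Over Blocks

Since the losses are bounded, $\mathcal E^c$ contributes $O(1/n)$. By Taylor's theorem, $\|\mu_j-\Pi_J\mu_j\|_2$ and $\|M_{jk}-\Pi_JM_{jk}\Pi_J\|_{\mathcal S}$ are $O(4^{-J})$.

*The mean.* Either there is only one block, or $\ell_p\lesssim2^a$ for all blocks. So $\sum_aw_a(2^a+\ell_p)\lesssim v_n+\ell_p$. The blocks are orthogonal, and Lemmas 6–8 with (A.3) bound the risk by a constant times
$$\frac{v_n+\ell_p}n+16^{-J}\lesssim\frac{\ell_p}n+\frac{\log n}{nT^2}+\Big(\frac\tau n\Big)^{4/5}.\tag{A.5}$$
The squared error of $\widehat\mu_j\otimes\widehat\mu_k$ obeys the same bound. This is at most a constant times each covariance bound to be proved, because $(\tau/n)^{4/5}\le n^{-1}+(\tau^2/n)^{2/3}$. It remains to treat $\widehat M_{jk}$.

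*Theorem 1.* On $\mathcal E$, the bias of $W_{j,a}^{\mathcal A}\otimes S_{k,a+1}^{\mathcal B}$ for $N_{jk,a}$ is
$$\mathbb E\{(\bar W_aX_j-P_aX_j)\otimes\bar S_{a+1}X_k\}+\mathbb E\{P_aX_j\otimes(\bar S_{a+1}X_k-\Pi_{a+1}X_k)\}.$$
Its Hilbert–Schmidt norm is $O(\beta_a)$, by Lemma 6 and the bounds $\|P_aX_j\|_{(2)}\lesssim\rho_a$ and $\|\bar S_{a+1}X_k\|_{(2)}\lesssim1$. By Lemmas 7 and 8, given the pilot sample,
$$\mathbb E\max_{j,k}\|\widehat N_{jk,a}-N_{jk,a}\|_{\rm op}^2\lesssim w_a(2^a+\ell_p)/n+\beta_a^2.\tag{A.6}$$
Operators $E_a$ with orthogonal ranges satisfy $\|\sum_aE_a\|_{\rm op}^2\le\sum_a\|E_a\|_{\rm op}^2$. Applying this to both sums in (4) gives (A.5) again.

*Theorem 2.* By Lemmas 7 and 8 and the choice of $a_0$, the stochastic error contributes at most a constant times
$$\sum_{a,b}\frac{w_aw_b(2^{a+b}+\ell_p)}n\lesssim\frac{v_n^2+\ell_p}n\lesssim\frac{\ell_p+J^2/T^4+4^J\tau^2}n.$$
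With $\bar W=\sum_a\bar W_a$, the bias due to the weights is $\mathbb E(\bar WX_j\otimes\bar WX_k-\Pi_JX_j\otimes\Pi_JX_k)$. Its norm is $O(\beta+\beta^2)$. As the loss is bounded, it contributes $O\{\mathbb E(\beta^21_{\mathcal E})\}=O(v_n/n)$. Adding $16^{-J}$ and inserting the value of $J$ proves the bound.

*Theorem 3(i).* Use estimator 2 with $a_0=J$, the largest integer with $2^J\le n^{1/5}$. Only the base block occurs, so $\mathcal A$ and $\mathcal B$ may be singletons. By (A.6), the risk is $O\{(2^J+\ell_p)/n+16^{-J}\}$.

*Theorem 3(ii).* Use (4) with $a_0=0$ and the largest $J$ with $2^J\le n^{1/4}$. Then $w_a\asymp2^{-a}$ and $\mathbb E(\beta^21_{\mathcal E})\lesssim\log n/n$. More precisely, $\mathbb E(\beta_a^21_{\mathcal E})\lesssim1/n$ for each $a$.

For $2^a\le\ell_p\vee n^{1/6}$, estimate $N_{jk,a}$ by the Euclidean robust mean. Apart from their bias, these blocks contribute at most a constant times
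$$\sum_a2^{-a}(4^a+\ell_p)/n\lesssim\ell_p/n+n^{-5/6}.$$

For the other blocks we use the singular values $s_r$. Write $M_{jk}=F_jF_k^*$, where $F_j$ maps a square-integrable random variable $\xi$ to the function $\mathbb E\,\xi X_j$. By (A.1), $\|(I-\Pi_a)F_j\|_{\mathcal S}\lesssim2^{-a}$. This gives $s_r(P_aF_j)\lesssim2^{-a}r^{-1/2}$. Since $\Pi_a$ has rank $2^{a+1}$, it also gives $s_r(F_k)\lesssim r^{-3/2}$. Hence
$$s_r(N_{jk,a})\le C2^{-a}r^{-2}\qquad(r\ge1).$$

Take the operator-norm robust mean, and call its error in that norm $\zeta$. Replace it by a nearest operator, in operator norm and between the same spaces, that satisfies the last display. The new error has singular values $O(\zeta\wedge2^{-a}r^{-2})$, so its squared Hilbert–Schmidt norm is $O(\zeta^{3/2}2^{-a/2})$. By (A.6), $\mathbb E(\max_{j,k}\zeta^2\,1_{\mathcal E})\lesssim1/n$. These blocks therefore contribute at most a constant times
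$$n^{-3/4}\sum_{2^a>n^{1/6}}2^{-a/2}\lesssim n^{-5/6}.\qquad∎$$

### A.2 Proof of the Lower Bounds in Theorems 1–3

We first obtain the term $\ell_p/n$. We then bound the information carried by one subject, and finally construct hypercubes for the other terms. All data are Gaussian and the design is uniform. The constant $c_0>0$ is small in terms of $L$, and $c>0$ is small in terms of $c_0$.

#### A.2.1 The Dimension Term

Let $\xi_j$ be independent standard normal variables, and put $\theta^2=c\ell_p/n$. For $j_0\in\{0,\dots,p\}$, take the constant curves $X_j=c_0\{\xi_j+\theta1(j=j_0)\}$ for the mean, and $X_j=c_0\{1+\theta1(j=j_0)\}\xi_j$ for the covariance.

The parameters are separated by a multiple of $\theta$. Each Kullback–Leibler divergence from the case $j_0=0$ is $O(c\ell_p)$, even with full observation. Fano's method, or the two-point method when $p=1$, gives the bound $\ell_p/n$ (Tsybakov, 2009, Theorems 2.2 and 2.5).

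This also settles bounded $n$, so from now on $n$ is large. We set $X_j=0$ for $j\ge2$, which reduces the problem to $p=1$.

#### A.2.2 The Information in One Curve

Let $Z$ be the stationary Gaussian process with spectral density $(1+x^2)^{-7/4}$. Its covariance is twice continuously differentiable, and its reproducing kernel Hilbert space is the Sobolev space $H^{7/4}(\mathbb R)$. Let $\Sigma_0$ be the covariance of $c_0T^{-1}Z(Tu)$. This kernel and its derivatives up to order two are $O(c_0^2)$, uniformly in $T$.

Put $\mathbf C_0=\{\Sigma_0(U_t,U_s)\}_{t,s}+\sigma^2\mathbf I$. For a function $g$ with vector of values $\mathbf g=\{g(U_t)\}_t$, define $q(g)=\mathbf g^{\rm T}\mathbf C_0^{-1}\mathbf g$. We use two bounds. The first is
$$q(g)\le\sigma^{-2}\sum_tg(U_t)^2.\tag{A.7}$$
For the second, suppose that $g$ agrees at every $U_t$ with $A\varphi\{(\cdot-x)/r\}$, where $r\le1/T$ and $\varphi$ is supported in $[-1,1]$ with $C^2$ norm $O(1)$. The quadratic form is at most the squared reproducing kernel norm of any interpolant, so
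$$q(g)\lesssim A^2T^2(Tr)^{-5/2}=(A/r)^2(Tr)^{-1/2}.\tag{A.8}$$

Take a compactly supported orthonormal wavelet basis of class $C^2$ (Daubechies, 1992). Let $\Psi_a^-$ and $\Psi_a^+$ be the wavelets of level $a$ supported in $[1/8,3/8]$ and $[5/8,7/8]$, respectively. For $a$ at least some fixed $a_*$, both sets have size of order $2^a$. Let $\delta\asymp2^{-a}$ be the length of the supporting intervals, and put $r_0=1/(8T)$. Let $m_-$ and $m_+$ count the times in the left and right halves of $[0,1]$.

**Lemma 9.** *Let $\psi\in\Psi_a^\pm$, and suppose that $\rho:=\delta\vee\sigma<r_0$. Then $q(\psi)\le\bar q(\psi)$, where $\bar q(\psi)$ depends only on the times in the corresponding half, and*
$$\mathbb E\{\bar q(\psi)\mid m_\pm\}\lesssim m_\pm T^2+m_\pm(m_\pm-1)/\rho\lesssim T^2/\rho.$$

*Proof.* Let $x$ be the centre of the support, and put $d_t=|U_t-x|$. Let $r_1\le r_2\le r_3$ be the three smallest values of $d_t\wedge r_0$, padded with $r_0$ if $T<3$. If $r_1>\delta/2$, then $q(\psi)=0$. Otherwise we claim that
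$$q(\psi)\lesssim\delta^{-1}(r_2\vee\delta)^{-2}(Tr_3)^{-1/2}.\tag{A.9}$$
If $r_3<\delta$, this follows by applying (A.8) to $\psi$ itself.

Suppose that $r_3\ge\delta$. Let $h$ be the affine function that agrees with $\psi$ at the two times nearest to $x$. If $r_2=r_0$, let $h$ instead be the constant that agrees with $\psi$ at the nearest time. The slope of $h$ is $O\{\delta^{-1/2}/(r_2\vee\delta)\}$. For $r_2\le\delta$, this follows from the bound on $\psi'$. For $\delta<r_2<r_0$, it holds because the two times are at least $r_2/2$ apart.

Multiply $h$ by a smooth cutoff, at scale $r_3$, that equals one within $r_3/2$ of $x$ and vanishes beyond distance $r_3$. The product agrees with $\psi$ at the nearest time. It also agrees at the second nearest: either that time is in the support of $\psi$, where the cutoff is one, or both functions vanish there. At all other times both functions vanish. Now (A.8), with $r=r_3$ and $A\asymp\delta^{-1/2}r_3/(r_2\vee\delta)$, gives (A.9).

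If $\sigma>\delta$ and $r_2\le\sigma$, we use (A.7) instead. In all remaining cases $r_2\vee\delta=r_2\vee\rho$. Thus $q(\psi)$ is always at most a constant times
$$\frac1\delta\sum_t1(d_t\le\delta/2)\Big[r_0^{-2}+\sum_{s\ne t}\frac{1(d_s<r_0)}{(d_s\vee\rho)^2}\Big\{1+\sum_{s'\ne t,s}\frac{1(d_{s'}<r_0)}{(Td_{s'})^{1/2}}\Big\}\Big].$$
Call this bound $\bar q(\psi)$. Given $m_\pm$, the times in the relevant half are independent and uniform. The sum over $s'$ then has mean $O\{m_\pm(r_0/T)^{1/2}\}=O(1)$. Also $\int_0^{r_0}(y\vee\rho)^{-2}dy\le2/\rho$. The first inequality follows, and the second uses $\rho<r_0$. ∎

Given $m_-$, the bounds $\bar q$ for opposite halves are independent.

We also need a bound for divergences. If $\mathbf C_1,\mathbf C_2\succeq\mathbf C\succ0$ and $\mathbf D=\mathbf C_1-\mathbf C_2$, then the two divergences between $N(0,\mathbf C_1)$ and $N(0,\mathbf C_2)$ sum to
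$$\tfrac12{\rm tr}(\mathbf C_1^{-1}\mathbf D\mathbf C_2^{-1}\mathbf D)\le\tfrac12{\rm tr}(\mathbf C^{-1}\mathbf D\mathbf C^{-1}\mathbf D).$$
If $\mathbf D=2\theta(\mathbf g\mathbf h^{\rm T}+\mathbf h\mathbf g^{\rm T})$, this is at most
$$8\theta^2\,(\mathbf g^{\rm T}\mathbf C^{-1}\mathbf g)(\mathbf h^{\rm T}\mathbf C^{-1}\mathbf h).\tag{A.10}$$

#### A.2.3 The Hypercubes

We use Assouad's lemma in the following form (see Tsybakov, 2009, Section 2.7). Suppose that, up to known shifts, a family indexed by signs $z$ has coefficients $z_i\theta_i$ along orthonormal directions. If the divergence between neighbouring sign vectors is at most $1/2$, then the maximum squared risk is at least a multiple of $\sum_i\theta_i^2$.

The proof applies the two-point bound along each edge. It therefore remains valid on any subset containing three quarters of the cube, since such a subset contains at least half of the edges in each direction.

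Since $\sigma$ is only an upper bound on the noise, we may also use error-free data. Below, the functions at each level have bounded overlap. Consequently $\sum_{\psi\in\Psi_a^\pm}\pm\psi$ has $C^2$ norm $O(2^{5a/2})$, and any signed sum of distinct products of two level-$a$ wavelets has $C^2$ norm $O(2^{3a})$. In each Gaussian family we check that the means and covariances have small $C^2$ norm, which gives Assumptions 2 and 3.

*The mean and the operator norm.* For a set $\Psi$ of left wavelets, put $h_z=\sum_{\psi\in\Psi}z_\psi\theta_\psi\psi$ and $\vartheta=\sum\theta_\psi^2$. For the mean, take $\mu=h_z$ and covariance $\Sigma_0$. Neighbours then have divergence $2n\theta_\psi^2\,\mathbb Eq(\psi)$.

For the covariance, fix $\phi\in\Psi_{a_*}^+$ and take mean zero and
$$\Sigma_z=\Sigma_0+c_0\Big(2\phi\otimes\phi+h_z\otimes\phi+\phi\otimes h_z+\vartheta\sum_{\psi\in\Psi}\psi\otimes\psi\Big).$$
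Since $\vartheta\sum\psi\otimes\psi\succeq h_z\otimes h_z$, we have $\Sigma_z\succeq\Sigma_0+c_0\phi\otimes\phi$. Apply (A.10) with $\mathbf C=\mathbf C_0+c_0\boldsymbol\phi\boldsymbol\phi^{\rm T}$. The form $\boldsymbol\phi^{\rm T}\mathbf C^{-1}\boldsymbol\phi$ is at most $1/c_0$, and it vanishes if $m_+=0$. So neighbours have divergence at most a constant times
$$n\theta_\psi^2\,\mathbb E\{q(\psi)1(m_+\ge1)\}.$$
Moreover, $\|\widehat\Sigma-\Sigma_z\|_{\rm op}\ge\|(\widehat\Sigma-\Sigma_z)\phi\|_2$, and $\langle\psi,(\Sigma_z-\Sigma_0)\phi\rangle=c_0z_\psi\theta_\psi$. Both risks are therefore at least a multiple of $\vartheta$ when the divergences are small. We make three choices.

1. *The term $\log n/(nT^2)$.* We may assume that $T^2\le\log n$. Use error-free data and all levels with $n^{1/40}\le2^a\le n^{1/20}$. Put $\theta_\psi=c(nT^22^a)^{-1/2}$ for $\psi\in\Psi_a^-$. By Lemma 9, the divergences are $O(c^2)$. Each level contributes order $1/(nT^2)$ to $\vartheta$, and there are order $\log n$ levels. The $C^2$ norms of $h_z$ and $\vartheta\sum\psi\otimes\psi$ tend to zero.

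2. *The term $(\tau/n)^{4/5}$.* We may assume that $\tau\ge n^{-1/4}$. Use error variance $\sigma^2$, one level with $2^a\asymp(n/\tau)^{1/5}$, and $\theta_\psi=c2^{-5a/2}$. Then $\vartheta\asymp c^22^{-4a}$ and the $C^2$ conditions hold. It suffices to show that $\mathbb Eq(\psi)\lesssim1/\tau$.
   - If $\sigma\ge r_0$, then (A.7) gives $\mathbb Eq(\psi)\le T/\sigma^2\lesssim1/\tau$.
   - If $\sigma<r_0$, then $\tau\le2\sigma/T^2\le T^{-3}$, so $T\le n^{1/12}$ and $\delta<r_0$. Lemma 9 gives $\mathbb Eq(\psi)\lesssim T^2/\sigma\lesssim1/\tau$.

3. *The case $T=2$.* Use error-free data, $2^a\asymp n^{1/5}$ and $\theta_\psi=c2^{-5a/2}$. If $m_+\ge1$, then $m_-\le1$, so Lemma 9 gives $\mathbb E\{q(\psi)1(m_+\ge1)\}\lesssim1$. Hence $\mathcal R_{\rm op}\gtrsim n^{-4/5}$.

This proves the lower bounds in Theorems 1 and 3(i). Since $\mathcal R_{\mathcal S}\ge\mathcal R_{\rm op}$, it also gives the last term of the lower bound in Theorem 2.

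*The Hilbert–Schmidt norm.* Use error-free data with mean zero. For sets $\Psi^-$ and $\Psi^+$ of left and right wavelets, take
$$\Sigma_z=\Sigma_0+\alpha\sum_{\psi\in\Psi^-\cup\Psi^+}\psi\otimes\psi+\sum_{\psi\in\Psi^-,\,\phi\in\Psi^+}z_{\psi\phi}\theta_{\psi\phi}(\psi\otimes\phi+\phi\otimes\psi).$$
If the matrix $(z_{\psi\phi}\theta_{\psi\phi})$ has operator norm at most $\alpha$, then $\Sigma_z\succeq\Sigma_0$. By (A.10), neighbours then have divergence $O[n\theta_{\psi\phi}^2\,\mathbb E\{\bar q(\psi)\bar q(\phi)\}]$.

For Theorem 2, we may assume that $T^2\le\log n$. On both sides use all levels with $n^{1/40}\le2^a\le n^{1/20}$. For a pair of levels $(a,b)$, Lemma 9 and conditional independence give
$$\mathbb E\{\bar q(\psi)\bar q(\phi)\}\lesssim T^42^{a+b}.$$
Put $\theta_{\psi\phi}=c(nT^42^{a+b})^{-1/2}$ and $\alpha^2=\sum\theta_{\psi\phi}^2$. The $C^2$ norm of $\Sigma_z-\Sigma_0$ tends to zero. Each of the order $(\log n)^2$ pairs of levels contributes order $1/(nT^4)$, which proves the bound.

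For Theorem 3(ii), use one level on both sides, with $2^a\asymp n^{1/6}$. As $m_-+m_+=3$, at most one half contains two times. Lemma 9 therefore gives $\mathbb E\{\bar q(\psi)\bar q(\phi)\}\lesssim2^a$. Put $\theta=c(n2^a)^{-1/2}$.

For a suitable $C_1$, at least three quarters of the sign matrices have operator norm at most $C_12^{a/2}$ (Vershynin, 2018, Theorem 4.4.5). Restrict to these, and put $\alpha=C_12^{a/2}\theta\asymp c2^{-3a}$. The $C^2$ norm of $\Sigma_z-\Sigma_0$ is then $O(c)$. The risk is at least a multiple of $4^a\theta^2\asymp n^{-5/6}$. ∎

### A.3 Proof of Proposition 4

Symmetrizing does not increase the operator-norm error, and taking the positive part at most doubles it. By the perturbation inequalities in Lemmas 4.2 and 4.3 of Bosq (2000), both $|\widehat\lambda_{jl}-\lambda_{jl}|$ and $\delta_{jl}\|\widehat\phi_{jl}-\phi_{jl}\|_2$ are at most $2\sqrt2$ times that error. Apply Theorem 1. ∎

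### A.4 Proof of Theorem 5

Write $\mathbf Y_{it}=(Y_{i1t},\dots,Y_{ipt})^{\rm T}$, and split the subjects into two halves. On the first half, let $\widehat{\mathbf S}$ be the average of $p^{-1}\mathbf Y_{i1}\mathbf Y_{i2}^{\rm T}$. Its mean is $p^{-1}\mathbf B\boldsymbol\Gamma\mathbf B^{\rm T}+O(\iota/p)$ in operator norm. Its expected squared Frobenius deviation from that mean is $O(1/n)$.

Let $\mathbf V$ contain the $r$ leading left singular vectors of $\widehat{\mathbf S}$. By Assumption 4(iv) and the theorem of Wedin (1972), the singular values of $\mathbf H=p^{-1/2}\mathbf V^{\rm T}\mathbf B$ lie in $[1/2,1]$ with probability tending to one. Condition on such a $\mathbf V$, and use the second half from now on.

Each coordinate of $\mathbf G_i=p^{-1/2}\mathbf V^{\rm T}\mathbf X_i$ is a linear combination of the $X_{ij}$ whose coefficients have absolute sum at most one. So $\mathbf G_i$ satisfies Assumptions 2 and 3. It is observed through $\widetilde{\mathbf Y}_{it}=p^{-1/2}\mathbf V^{\rm T}\mathbf Y_{it}$, with error variance at most $\sigma^2/p$ in each coordinate. Theorems 1 and 2, in dimension $r$, therefore give an estimator $\widehat{\boldsymbol\Sigma}_G$ of its covariance at the rates with $\tau_p$ in place of $\tau$. That covariance is
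$$\mathbf H\,{\rm cov}\{\mathbf F_i(u),\mathbf F_i(v)\}\,\mathbf H^{\rm T}+O(\iota/p),$$
uniformly in $u,v$.

Put $\boldsymbol\alpha_j=(\mathbf H^{\rm T})^{-1}\mathbf b_j$. These vectors are uniformly bounded. Uniformly in $j$,
$$\mathbb E\,\widetilde{\mathbf Y}_{i2}\widetilde{\mathbf Y}_{i1}^{\rm T}=\mathbf H\boldsymbol\Gamma\mathbf H^{\rm T}+O(\iota/p),\qquad\mathbb E\,\widetilde{\mathbf Y}_{i2}Y_{ij1}=\mathbf H\boldsymbol\Gamma\mathbf H^{\rm T}\boldsymbol\alpha_j+O(\iota p^{-1/2}).$$
The products inside these expectations have bounded second moments. By Lemma 8, all the expectations can be estimated with maximum error $O_P\{(\ell_p/n)^{1/2}\}$. The eigenvalues of $\mathbf H\boldsymbol\Gamma\mathbf H^{\rm T}$ are at least $1/(4L)$. Solving the estimated equations thus gives
$$\max_j\|\widehat{\boldsymbol\alpha}_j-\boldsymbol\alpha_j\|=O_P\{(\ell_p/n)^{1/2}+\iota p^{-1/2}\}.$$
The estimator $\widehat\Sigma^F_{jk}=\widehat{\boldsymbol\alpha}_j^{\rm T}\widehat{\boldsymbol\Sigma}_G\widehat{\boldsymbol\alpha}_k$ has the stated rates. ∎
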